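# Complete quasiclassical perturbation theory for nearly circular billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet spectrum of a smooth, nearly circular billiard is determined level by level, for wavenumbers $k$ up to any power of the inverse deformation. We prove that each level is given, with its correct label and an error below any prescribed power of $1/k$, by a Hermitian matrix that splits into scalar Bessel conditions and one-dimensional resonance chains. Island, separatrix and whispering gallery levels are all included. The pendulum quantization of Prange, Narevich and Zaitsev is the leading term of the chains. The method treats the boundary as a matrix and diagonalizes it with symmetries of the Helmholtz equation.

## I. Introduction and summary

### A. Generalities

Let $\Omega_\epsilon$ be the billiard $r<1+\epsilon\Delta R(\theta)$, where $\Delta R=\sum\Delta R_me^{im\theta}$ is real. Let $k_1\le k_2\le\dots$ be its Dirichlet wavenumbers.

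Prange, Narevich and Zaitsev [1], PNZ below, showed how to quantize its resonances. They solved Bogomolny's surface of section equation [2] in powers of $\sqrt\epsilon$, and found that the states near orbits of winding number $p/q$ are those of a quantum pendulum. They worked mainly with $k\epsilon^{3/2}\ll1$ and outlined the higher orders. See also [3].

That theory falls short of the spectrum itself in three ways.

1. Its errors are not small compared with the mean level spacing, which is about $2/k$.
2. It does not reach the whispering gallery, where the quasiclassical operator $T$ fails.
3. It produces approximate solutions in separate regions of phase space. Nothing guarantees that together they account for every level exactly once.

PNZ point out the first two, and leave partly open how the formulas for neighboring regions join. We remove all three limitations for smooth $\Delta R$.

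### B. Two small parameters

Ordinary perturbation theory fails at the Shuryak border $k\sqrt\epsilon\sim1$ [4]. At $k\epsilon\sim1$ the wall moves by a wavelength. Our range extends beyond both. Fix any $\kappa\in(0,1]$, let $K$ be large, and take

$$K/2\le k\le4K,\qquad0\le\epsilon\le K^{-\kappa}.$$

For angular momentum $l$ we put $h=1/k$, $x=l/k$ and $\gamma=\arccos x$.

A bound $K^{o(1)}$ means $O(K^s)$ for every $s>0$. A function of $(x,h,\epsilon)$, which may depend on $K$, is *tame* if it is smooth on $\mathbb R\times[0,2/K]\times[0,K^{-\kappa}]$ and each of its derivatives, including the zeroth, is bounded by $K^{o(1)}$.

A matrix on $\ell^2(\mathbb Z)$ is tame if $A_{l+m,l}=a_m(x,h,\epsilon)$, where the $a_m$ are uniformly tame and vanish beyond a bandwidth $K^{o(1)}$. The tame matrices form the class $\mathcal B$.

### C. Results

Let $H^\pm_l=H_l^{(1),(2)}$ be the Hankel functions. Let $\vartheta_l(z)$ be the continuous phase of $H_l^+(z)$, with $\vartheta_l(z)-z\to-\pi l/2-\pi/4$ as $z\to\infty$. The levels of the circle solve $\vartheta_l(k)=\pi(n-\frac12)$ with $n>l_-=\max(-l,0)$. There are no solutions for $z<|l|$, and there we replace $\vartheta_l$ by its tangent at $z=|l|$.

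Given a large $Q$, define the disjoint *resonance zones*

$$I_{pq}=\{x:\ |\gamma-\pi p/q|\le Q^{-3}\},\qquad0<p<q\le Q,\quad\gcd(p,q)=1.$$

Call a Hermitian matrix $w$ *resonant* if its off-diagonal entries $w_{l',l}$ vanish unless $l/k$ and $l'/k$ lie in one zone $I_{pq}$ and $q$ divides $l'-l$.

Given a real function $\rho$ and a resonant $w$ with zero diagonal, put $z_l=ke^{\rho(l/k)}$. Define a Hermitian matrix on the sites $|l|\le5K$, $1\le n-l_-\le5K$ by

$$
\begin{aligned}
\mathcal M_{(l,n),(l,n)}&=\vartheta_l(z_l)-\pi(n-\tfrac12),\\
\mathcal M_{(l+jq,\,n-jp),(l,n)}&=k\,w_{l+jq,l}\qquad(l/k\in I_{pq},\ j\ne0).
\end{aligned}\tag{1}
$$

All other entries are zero. For a vector $\xi$ on these sites, let $(\Sigma\xi)_l=\sum_n\xi_{l,n}$.

**Theorem.** *Let $\Delta R\in C^\infty$, and fix $\kappa$ and $N$. For all sufficiently large $K$ there exist*

- *a number $Q=K^{o(1)}$ with $Q\ge\log K$,*
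- *a real function $\rho$, equal to $\epsilon$ times a tame function,*
- *a resonant $w\in\epsilon\mathcal B$ with zero diagonal, and*
- *a finite product $\mathcal U$ of unitary matrices $e^{ikA}$ with $A\in\epsilon\mathcal B$,*

*such that the following holds for every $\epsilon\le K^{-\kappa}$ and every $a$ with $K\le k_a\le2K$.*

*(i) The $a$-th largest eigenvalue of $\mathcal M(k)$ increases strictly with $k$. It vanishes at a point $k_a^*$, and*

$$|k_a-k_a^*|\le K^{-N}.$$

*(ii) Every normalized eigenfunction belonging to $k=k_a$ is within $K^{-N}$ in $L^2(\Omega_\epsilon)$ of*

$$\Psi_\xi=\sum_l(\mathcal U\Sigma\xi)_l\,J_l(kr)e^{il\theta},\tag{2}$$

*for some $\xi$ with $\|\mathcal M(k_a)\xi\|\le K^{-N}\|\xi\|$.*

The quantities $\rho$, $w$ and $\mathcal U$ come from a finite recursion on the Fourier coefficients of $\Delta R$. Only $K^{o(1)}$ tame functions are needed to specify about $K^2$ levels.

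The zones have total length $O(1/Q)$. Outside them, and in the whispering gallery, the quantization rule is simply

$$k\,e^{\rho(l/k)}=j_{|l|,\,n-l_-},$$

where the right side is a Bessel zero. Inside a zone the sites form independent chains $(l+jq,n-jp)$. Each chain is a problem with one degree of freedom, and it treats librational, separatrix and rotational states together.

The theorem does not cover nonsmooth walls such as the stadium, or the limit $k\to\infty$ at fixed $\epsilon$. It also does not determine how states mix when their levels are closer than the stated error.

### D. Other work on combined quasiclassical and perturbation theory

Rayleigh's boundary expansion and its descendants [5] expand the wave in powers of the wall displacement, and so require this to be small.

Lazutkin [6] constructed quasimodes on the KAM set of a convex billiard, and Popov and Topalov [7] constructed families of them along deformations. These results hold at fixed $\epsilon$. They omit the resonance gaps, however, and quasimodes alone bound the number of levels only from below. Anantharaman, Léautaud and Macià [8] found one-dimensional effective operators on the rational tori of the disk, at the level of semiclassical measures.

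The closest results concern systems without a boundary. Roy [9] treated perturbations of size $\hbar^\kappa$ on a torus. Bambusi, Langella and Montalto [10], building on Parnovski [11], described all eigenvalues of Schrödinger operators on flat tori by a block normal form. Our use of thin resonance zones follows this line of work. There the normal form is a unitary conjugation of the Hamiltonian, so no level can be lost, and there are no glancing rays. We know of no earlier result of this kind for a deformed wall.

Several of our tools are standard. Incoming and outgoing waves are used as in [12]. Evaluation at a matrix comes from the theory of matrix polynomials [13], and exponentials are combined by Magnus's expansion [14]. That glancing rays admit a formal normal form goes back to Melrose [15].

## II. The method

### A. Specific model system and conventions

Put $y=\log r$ and $D=-ih\partial_y$. A *solution* is

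$$u(y)=\sum_{|l|\le2k}\left[c_l^+H_l^+(ke^y)+c_l^-H_l^-(ke^y)\right]e^{il\theta},$$

regarded as an entire function of $y$ with values in $\ell^2$. It obeys $D^2u=(e^{2y}-x^2)u$. We alter $x^2$ outside $|x|\le2$ so that it is tame. The flux

$$\mathcal F(u)=\operatorname{Re}\langle u,Du\rangle=\frac{2h}\pi\left(\|c^+\|^2-\|c^-\|^2\right)\tag{3}$$

is independent of real $y$, mode by mode.

Tame matrices have norm $K^{o(1)}$. Their product is given by $(AB)_m(x)=\sum_ia_{m-i}(x+ih)b_i(x)$, which is commutative at $h=0$. Hence $\mathcal B$ is closed under products and under the bracket

$$\{A,B\}=ik[A,B].$$

Call $A$ *nearly Hermitian* if $A-A^*\in h\mathcal B$. Products and brackets preserve this property. A nearly Hermitian element of $\epsilon^j\mathcal B$ means $\epsilon^j$ times such a matrix.

A statement about a matrix *on* a set of $x$ refers to the rows and columns with $l/k$ in that set. Products spread supports by only $K^{-1+o(1)}$, which is negligible compared with every width used below. Cutoffs that multiply the entry $(l+m,l)$ are evaluated at $h(l+m/2)$.

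We fix a large order $M$ and put $\delta=K^{-\kappa M}\ge\epsilon^M$. We write $A\lesssim B$ if $A\le K^CB$ for large $K$, with an exponent $C$ that is **independent of $M$ and $N$**. The symbol $\tilde O(B)$ denotes a quantity of norm $\lesssim B$. The facts needed about Bessel functions are collected in the Appendix.

### B. The boundary as a matrix

Let $Y\in\epsilon\mathcal B$ be nearly Hermitian. For $v(y)=\sum v_iy^i$ define

$$v(Y)=\sum_iY^iv_i=\frac1{2\pi i}\oint\mathcal R(z)v(z)\,dz,\qquad\mathcal R(z)=(z-Y)^{-1}.$$

The contour bounds the rectangle $|\operatorname{Re}z|\le K^{-\kappa/2}$, $|\operatorname{Im}z|\le2h$. It stays at distance at least $h$ from the numerical range of $Y$, so $\|\mathcal R\|\le k$ on it. For a solution $u$, put

$$f=u(Y),\qquad g=(Du)(Y),\qquad\|u\|_*=\sup_{\rm rectangle}\left(\|u\|+\|Du\|\right).$$

If $Y$ is multiplication by a real function, then $f$ is the value of $u$ on the curve $y=Y(\theta)$. We start from $Y^{(0)}$, the Fourier series of $\log(1+\epsilon\Delta R)$ truncated with error at most $\delta$. Since $\Delta R$ is smooth, $K^{o(1)}$ harmonics suffice, so $Y^{(0)}\in\epsilon\mathcal B$.

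An *operator* will mean a finite sum $Z=\sum Z_i(y)D^i$ whose coefficients are holomorphic and uniformly tame in a disk of radius $1/K^{o(1)}$ about $y=0$. It is nearly Hermitian if its coefficients are so for real $y$.

**Lemma 1.** *For every operator $Z$ there are $\alpha,\beta\in\mathcal B$, linear in $Z$, such that all solutions satisfy*

$$(Zu)(Y)=\alpha f+\beta g+O(K^2\epsilon^M)\|u\|_*.$$

*If $Z$ is nearly Hermitian, so are $\alpha$ and $\beta$. If $Z=Z_0+Z_1D$, then $\beta-Z_1(0)$ is a sum of products and brackets, each containing a factor $Y$.*

*Proof.* Use the differential equation to remove $D^2$ and higher powers. Moving $D$ past a coefficient costs a factor $h$, so near Hermiticity is kept. Next write $Z_i(y)=Z_i(0)+y\tilde Z_i(y)$ and use $(yv)(Y)=Yv(Y)$.

It remains to treat $(Av)(Y)$, with $A$ independent of $y$ and $v=u$ or $Du$. We have

$$\mathcal RA=A\mathcal R+\mathcal R[Y,A]\mathcal R,\qquad\frac1{2\pi i}\oint\mathcal R^{i+1}v\,dz=\frac{(ik)^i}{i!}(D^iv)(Y).$$

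Iterating the first identity gives

$$(Av)(Y)=\sum_{i<M}\frac{\{Y,\cdot\}^iA}{i!}\,(D^iv)(Y)+\frac1{2\pi i}\oint\mathcal R\,(\operatorname{ad}_Y^MA)\,\mathcal R^Mv\,dz.$$

Since $\operatorname{ad}_Y^MA\in(h\epsilon)^M\mathcal B$, the integral is at most $K^{1+o(1)}\epsilon^M\|u\|_*$.

One round of these steps leaves $Z_0(0)f+Z_1(0)g$, together with terms of the original form multiplied by elements of $\epsilon\mathcal B$. After $M$ rounds the remaining terms belong to the error. ∎

### C. Symmetries that move the boundary

A *symmetry* is a nearly Hermitian operator $G=G_0(y)+G_1(y)D$ that acts on solutions by $c^\pm\mapsto F^\pm c^\pm$, where $F^\pm$ are Hermitian and supported in $|x|\le3/2$. Its flow preserves the flux (3).

**Lemma 2.** *Let $1\le j<M$ and $u_s=e^{-iks\epsilon^jG}u$. There is a nearly Hermitian matrix*

$$Y'\in Y+\epsilon^jG_1(0)+\epsilon^{j+1}\mathcal B,$$

*independent of $u$, such that $f'=u_1(Y')$ and $g'=(Du_1)(Y')$ satisfy*

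$$\|f\|\le2\|f'\|+e,\qquad\|g'\|\le2\|g\|+K^2(\|f'\|+e).$$

*Here $e=K^4\epsilon^M\sup_{0\le s\le1}\|u_s\|_*$. The difference $Y'-Y$ is supported within $K^{-1+o(1)}$ of the support of $G$.*

*Proof.* We seek a path $Y_s$ with $Y_0=Y$, and put $f_s=u_s(Y_s)$. Since $\partial_s\mathcal R=\mathcal R\dot Y_s\mathcal R$, the expansion used in Lemma 1 gives

$$\partial_sf_s=ik\sum_{i<M}\frac{\{Y_s,\cdot\}^i\dot Y_s}{(i+1)!}\,(D^{i+1}u_s)(Y_s)-ik\epsilon^j(Gu_s)(Y_s)+O(K^3\epsilon^M)\|u_s\|_*.$$

By Lemma 1 this is $ik(\alpha f_s+\beta g_s)$, up to an error of the same size. Here $\beta=\dot Y_s-\epsilon^jG_1(0)+\dots$. The omitted terms are linear in $\dot Y_s$ or $\epsilon^jG$, and each contains a further factor $Y_s$.

We can therefore solve $\beta=0$ modulo $\epsilon^M\mathcal B$ by $M$ iterations, starting from $Y_s=Y$. Each iteration gains a power of $\epsilon$. The result is polynomial in $s$, nearly Hermitian, and has the stated support. Set $Y'=Y_1$.

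Now $\partial_sf_s=ik\alpha f_s+O(K^3\epsilon^M)\|u_s\|_*$, where $k\|\alpha-\alpha^*\|\le\epsilon K^{o(1)}=o(1)$. Gronwall's inequality gives $\|f_s\|\le2\|f'\|+e$ for all $s$.

The same calculation applied to $Du_s$ gives $\partial_sg_s=ik(\alpha'f_s+\beta'g_s)$ plus the same error, with $\alpha',\beta'\in\epsilon\mathcal B$ nearly Hermitian. A second use of Gronwall's inequality gives the bound on $g'$. ∎

The matrix $Y'$ need not be exactly Hermitian. Flux conservation supplies the exact statement that we need.

**Lemma 3.** *Let $Y$ come from $Y^{(0)}$ by finitely many uses of Lemma 2. Suppose that on an interval in $|x|<3/2$,*

$$Y=\rho+\epsilon^jX+O(\epsilon^{j+1}),\qquad j<M,$$

*where $\rho=O(\epsilon)$ is real and diagonal and $X$ is independent of $\epsilon$. Then $X$ is Hermitian on this interval, except within $K^{-1+o(1)}$ of its ends.*

*Proof.* Fix $k$ and let $\epsilon\to0$. Take a vector $g_0$ supported away from the ends. Since $u(Y)=u(0)+Yu'(0)+\dots$, we can choose $u(0)$ order by order so that $Du(0)=g_0$ and $u(Y)=O(\epsilon^M)$. Only modes within $M$ bandwidths of the support of $g_0$ occur.

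Undo the symmetries. By Lemma 2 this produces a solution with the same flux, whose values on the curve $y=Y^{(0)}(\theta)$ are $O(\epsilon^M)$. Green's theorem then gives $\mathcal F(u)=O(\epsilon^M)$.

On the other hand,

$$u(\rho)=-ik\epsilon^jXg_0+O(\epsilon^{j+1}),\qquad(Du)(\rho)=g_0+O(\epsilon).$$

Evaluate the flux of mode $l$ at $y=\rho_l$ and sum over $l$. The coefficient of $\epsilon^j$ shows that $\operatorname{Im}\langle g_0,Xg_0\rangle=0$. As $g_0$ is arbitrary, $X$ is Hermitian. ∎

### D. Large angular momenta: the whispering gallery

Every cylinder function $C_l(ke^y)$ satisfies

$$C_{l+m}=(A_m-ie^{-y}\Lambda_mD)\,C_l,\tag{4}$$

where $A_m$ and $\Lambda_m$ are Lommel-type polynomials. For $h=y=0$, $\Lambda_m$ is the Chebyshev polynomial

$$U_{m-1}(x)=\frac{\sin m\gamma}{\sin\gamma}.$$

It has no zero near $x=\pm1$. This is why the whispering gallery can be treated without Airy expansions.

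Let $F$ be Hermitian and tame, of bandwidth $Q'$, and supported in $|x|\le1+Q'^{-2}/2$. By (4), the map $c^\pm\mapsto Fc^\pm$ is produced by

$$G_{l+m,l}=F_{l+m,l}\,(A_m-ie^{-y}\Lambda_mD).$$

The coefficients are tame by Appendix A1. At $h=0$, $A_m$ is even in $m$ and $\Lambda_m$ is odd, so $G$ is nearly Hermitian. Thus $G$ is a symmetry.

We proceed by induction on $j$. Suppose that on $||x|-1|\le\eta_j$ we have

$$Y=\rho+\epsilon^jX+O(\epsilon^{j+1}),$$

with $\rho$ real and diagonal. For $j=1$ this holds with $\rho=0$ and $\eta_1=1/4$.

Let $Q_j\ge1$ bound the bandwidth of $X$, and put $\eta_{j+1}=\min(\eta_j/4,\,Q_j^{-2}/8)$. Choose a tame cutoff $\chi$ equal to $1$ for $||x|-1|\le\frac32\eta_{j+1}$ and to $0$ for $||x|-1|\ge2\eta_{j+1}$. Define $F_j$ to have zero diagonal and

$$(F_j)_{l+m,l}=\frac{\chi\,X_{l+m,l}}{i\Lambda_m|_{y=0}},\qquad m\ne0.\tag{5}$$

The denominator is bounded away from zero on the support of $\chi$. Also $\Lambda_m$ is real, and changes sign when $l$ and $l+m$ are exchanged. By Lemma 3, $F_j$ is therefore Hermitian.

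With this choice $G_1(0)$ is minus the off-diagonal part of $\chi X$. The diagonal of $X$ is real, so Lemma 2 gives the induction hypothesis for $j+1$.

After $M-1$ steps, $Y$ is real and diagonal modulo $\epsilon^M\mathcal B$ on $||x|-1|\le\eta$. Here $\eta=\eta_M$ and $1/\eta=K^{o(1)}$.

### E. The remaining angular momenta and the operator $T$

Away from the whispering gallery $\Lambda_m$ has zeros, which are the resonances. We avoid them by transforming only the outgoing wave. Put

$$\mu_l=\frac{\pi k}4H_l^+H_l^-,\qquad\lambda_l^\pm=\frac{DH_l^\pm}{H_l^\pm}.$$

The Wronskian gives $c_l^+H_l^+=\mu_l(D-\lambda_l^-)u_l$. So for a tame Hermitian $\sigma$ supported in $|x|\le1-\eta/2$, the map $(c^+,c^-)\mapsto(\sigma c^+,0)$ is produced by

$$G_{l',l}=\sigma_{l',l}\,\mu_l\,\frac{H_{l'}^+}{H_l^+}\,(D-\lambda_l^-).$$

By Appendix A2 the coefficients are tame. At $h=0$ and real $y$, the functions $\mu_l$ and $\lambda_l^-$ are real, and $H^+_{l+m}/H^+_l=e^{-im\arccos(xe^{-y})}$. Hence $G$ is a symmetry.

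We run a second induction, now on $|x|\le1+\eta$. At order $j$, the off-diagonal part of $X$ in this range is supported in $|x|\le1-\eta/2$. On that set define

$$(\sigma_j)_{l',l}=-\frac{X_{l',l}}{\frac{\pi k}4H^+_{l'}(k)H^-_l(k)},\qquad l'\ne l,\tag{6}$$

with zero diagonal. The denominator has modulus $\sqrt{\mu_l\mu_{l'}}\ge1/3$, and it is conjugated when $l$ and $l'$ are exchanged. By Lemma 3, $\sigma_j$ is Hermitian. Lemma 2 removes the off-diagonal part of $X$ and leaves the whispering gallery unchanged.

At the end, $Y$ equals a real diagonal matrix $\rho$ on $|x|\le1+\eta$, modulo $\epsilon^M\mathcal B$. We extend $\rho$ to all $x$ as the real part of the diagonal of $Y$. By the resolvent identity, dropping the remainder changes $f$ and $g$ by $\tilde O(\delta)\|u\|_*$. Define

$$W=e^{ik\epsilon F_1}e^{ik\epsilon^2F_2}\cdots,\qquad Z=\cdots e^{-ik\epsilon^2\sigma_2}e^{-ik\epsilon\sigma_1},\qquad T=e^{2i\vartheta}Z,$$

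where $\vartheta=\operatorname{diag}\vartheta_l(z_l)$.

Let $b$ be supported where $z_l\ge|l|$, and start from the regular wave $2\sum_l(Wb)_lJ_l(kr)e^{il\theta}$. The two inductions take it to the solution with $c^+=Zb$ and $c^-=b$. For this final solution,

$$f_l=H_l^-(z_l)\,[(1+T)b]_l+\tilde O(\delta)\|b\|.\tag{7}$$

Every intermediate solution is a sum of Bessel functions $J_l$ and of functions $H_l^+$ with $|x|\le1-\eta/4$, with coefficients of norm at most $2\|b\|$. Thus $\|u_s\|_*\le C\|b\|$ throughout, and Lemma 2 applies with $e\lesssim\delta\|b\|$.

The unitary matrix $T$ plays the role of Bogomolny's operator. It is accurate to any order and is diagonal in the whispering gallery.

### F. Resonant and nonresonant cases

We use Magnus's expansion in the following form. Let $\dot U=ikX(s)U$ with $U(0)=1$, where $X(s)\in\epsilon\mathcal B$ is Hermitian, uniformly tame and piecewise continuous on a bounded interval. Then

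$$U=e^{ik\Gamma}+\tilde O(\delta),\qquad\Gamma=\int X\,ds+\text{integrals of iterated brackets of }X,$$

with $\Gamma\in\epsilon\mathcal B$ Hermitian. To see this, solve $\sum_{i<M}\{\Gamma,\cdot\}^i\dot\Gamma/(i+1)!=X$ modulo $\epsilon^M\mathcal B$ by iteration. Taylor's formula and unitarity bound the remainder.

Put $n_l=p\lfloor l/q\rfloor$ for $l/k\in I_{pq}$, and $n_l=0$ outside the zones. Let $\tilde\vartheta=\vartheta+\pi\operatorname{diag}n_l$. We seek a Hermitian $\Xi$ and a resonant $w$, both in $\epsilon\mathcal B$, such that

$$e^{-ik\Xi}Te^{ik\Xi}=e^{2i\mathcal K}+\tilde O(\delta),\qquad\mathcal K=\tilde\vartheta+kw.\tag{8}$$

Both will be supported in $|x|\le1-\eta/4$. There, by Appendix A2,

$$\phi_m=\vartheta_{l+m}(z_{l+m})-\vartheta_l(z_l)=-m\gamma+O\big((\epsilon+h)K^{o(1)}\big)$$

is tame. For a resonant entry put $\tilde\phi_m=\phi_m+\pi mp/q$, and put $\tilde\phi_0=0$.

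Equation (8) requires the product

$$\left(e^{-2i\vartheta}e^{-ik\Xi}e^{2i\vartheta}\right)Z\,e^{ik\Xi}\left(e^{-2i\tilde\vartheta}e^{2i\mathcal K}\right)^{-1}$$

to be $1+\tilde O(\delta)$. Each factor is a propagator of the kind just described. In particular, $e^{-2is\tilde\vartheta}e^{2is\mathcal K}$ has generator $2e^{-2is\tilde\vartheta}we^{2is\tilde\vartheta}$. Setting the Magnus exponent of the product to zero gives

$$(1-e^{-2i\phi_m})\,\Xi_{l+m,l}-2e^{-i\tilde\phi_m}\frac{\sin\tilde\phi_m}{\tilde\phi_m}\,w_{l+m,l}=E_{l+m,l}.\tag{9}$$

Here $E$ is Hermitian, and equals $\sum\epsilon^j\sigma_j$ plus brackets.

Let $\chi_{pq}$ equal $1$ for $|\gamma-\pi p/q|\le Q^{-3}/4$ and vanish for $|\gamma-\pi p/q|\ge Q^{-3}/2$. Put $\chi_0=1$, and $\chi_m=\sum_{p/q:\,q\mid m}\chi_{pq}$ for $m\ne0$. A Hermitian solution of (9) is

$$\Xi_{l+m,l}=\frac{(1-\chi_m)E_{l+m,l}}{1-e^{-2i\phi_m}},\qquad w_{l+m,l}=-\frac{\chi_m}2\,\frac{\tilde\phi_me^{i\tilde\phi_m}}{\sin\tilde\phi_m}\,E_{l+m,l},\tag{10}$$

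where $\Xi$ has zero diagonal.

Both expressions are tame for $|m|\le Q$. Where $\chi_m\ne1$, the distance from $m\gamma$ to $\pi\mathbb Z$ is at least $\min(Q^{-3}/4,\sqrt\eta/2)$. Where $\chi_m\ne0$, we have $|\tilde\phi_m|\le2Q^{-2}$.

A change of order $\epsilon^j$ in $\Xi$ and $w$ changes $E$ only at order $\epsilon^{j+1}$. So $M$ iterations of (10) establish (8). The bandwidths met in these iterations are $K^{o(1)}$ and do not depend on the cutoffs. We choose $Q$ to exceed them and $\log K$.

Finally, $\partial_y\vartheta_l=k/(2\mu_l)$. We can thus absorb the diagonal of $w$ into $\rho$ by solving $\int_\rho^{\rho'}dy/(2\mu_l)=w_{ll}$. The solution $\rho'$ is again $\epsilon$ times a tame function, and $\mathcal K$ is unchanged. We rename it $\rho$.

This completes the construction of $\rho$, $w$ and $\mathcal U=We^{ik\Xi}$.

### G. Wavefunctions

We first record that

$$\partial_k\mathcal M\ge c/K,\qquad\|\partial_k\mathcal M\|+\|\partial_k^2\mathcal M\|+\|\partial_\epsilon\mathcal M\|\lesssim1.\tag{11}$$

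Indeed, $\partial_kz_l=1+o(1)$, and $\vartheta_l'\ge c/K$ by Appendix A3. On the support of $w$ we have $\vartheta_l'\ge c\sqrt\eta$, which dominates $\|\partial_k(kw)\|\le\epsilon K^{o(1)}$. The upper bounds follow from tameness and Appendix A3.

Let $\psi(\theta)$ be the value of the wave (2) on the wall. Put

$$\mathcal E\xi=\Psi_\xi-\chi(r)\psi(\theta),$$

where now $\chi$ is a fixed cutoff equal to $0$ for $r\le1/2$ and $1$ for $r\ge3/4$. Then $\mathcal E\xi$ vanishes on the wall.

**Lemma 4.** *For every $\xi$,*

$$\|(\nabla^2+k^2)\mathcal E\xi\|+\|\mathcal E\xi-\Psi_\xi\|\lesssim\|\mathcal M\xi\|+\delta\|\xi\|,\tag{12}$$

$$\|\xi\|\lesssim\|\mathcal E\xi\|+\|\mathcal M\xi\|.\tag{13}$$

*Proof.* The function $\Psi_\xi$ is a superposition of plane waves of wavenumber $k$, so its $C^i$ norm is $\lesssim K^i\|\xi\|$. The component of $\xi$ in the spectral subspace $|\mathcal M|>1/2$ has norm at most $2\|\mathcal M\xi\|$. It therefore suffices to treat $\xi$ in the subspace $|\mathcal M|\le1/2$.

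Such a $\xi$ vanishes where $z_l<|l|$, because these sites are uncoupled and have entries below $-\pi/2$.

It also vanishes on any chain that is cut by the edge of the lattice. At a missing site, the diagonal formula in (1) is either below $-K$, or above $\vartheta_{|l|}(z_l)\ge cKQ^{-3}$. The last bound follows by integrating $\partial_y\vartheta=k/(2\mu)\ge cK/Q$ over an interval of length $cQ^{-2}$. Along a chain the diagonal varies by only $O(KQ^{-6})$, and the off-diagonal part has norm at most $\epsilon K^{1+o(1)}$. So $|\mathcal M|>1$ on a cut chain.

The integer $\nu=n+n_l$ is constant along chains. On the remaining sites with a given $\nu$, the matrix $\mathcal M$ coincides with $\mathcal K-\pi(\nu-\frac12)$. The parts of $\xi$ with different $\nu$ thus lie in disjoint spectral subspaces of $\mathcal K$. Hence

$$\|\Sigma\xi\|=\|\xi\|,\qquad\|(1+e^{2i\mathcal K})\Sigma\xi\|\le2\|\mathcal M\xi\|.$$

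Take $b=e^{ik\Xi}\Sigma\xi$. The factors $H_l^-(z_l)$ in (7) are bounded. By (7) and (8), the final $f$ satisfies $\|f\|\lesssim\|\mathcal M\xi\|+\delta\|\xi\|$. Lemma 2 carries this bound back to the curve $Y^{(0)}$. That curve is within $\delta$ of the wall, so $\|\psi\|_{L^2}$ obeys the same bound.

Split the Fourier series of $\psi$ at $|l|=K^2$. The $C^i$ bounds make the tail smaller than any power of $1/K$. So $\|\psi\|_{H^2}$ obeys the same bound too, and (12) follows.

For (13), the Wronskian gives

$$b_l=-\frac{\pi k}4\left(H_l^+g_l-f_lDH_l^+\right)$$

for the final solution, up to $\tilde O(\delta)\|b\|$. The Hankel functions here are evaluated at the final matrix boundary and are bounded. By Lemma 2, the final $g$ is controlled by $f$ and the radial derivative of $\Psi_\xi$ on the wall. The trace theorem bounds that derivative by $\|\mathcal E\xi\|_{H^2}+\|\psi\|_{H^2}$. Elliptic regularity and (12) then give

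$$\|\xi\|\lesssim\|\mathcal E\xi\|+\|\mathcal M\xi\|+\delta\|\xi\|.$$

The last term can be absorbed when $M$ is large. ∎

### H. Leading order

Formulas (5), (6) and (10) are easily evaluated to lowest order in $\epsilon$ and $h$. We find $\rho\simeq\epsilon\Delta R_0$. Outside the zones, the generators in $\mathcal U$ add up to the matrix with off-diagonal entries

$$\frac{\epsilon\,\Delta R_m}{i\,U_{m-1}(x)}.$$

This has the small denominators of the nonresonant formula of PNZ, and it is regular through $|x|=1$.

Now fix $p/q$, and put $d=\sin(\pi p/q)$ and $l_{pq}=k\cos(\pi p/q)$. For $|l-l_{pq}|=O(k\sqrt\epsilon)$ and $q\mid m$, formula (10) gives

$$w_{l+m,l}\simeq\epsilon d\,(-1)^{mp/q}\Delta R_m.$$

Debye's formula is $\vartheta_l(k)=k(\sin\gamma-\gamma\cos\gamma)-\pi/4+O(1/k)$. With it, a chain becomes

$$2\mathcal M\simeq2kd+\frac\pi2-2\pi\Big(n+\frac{pl}q\Big)+\frac{(l-l_{pq})^2}{kd}+kd\,\epsilon\,\bar V_q\Big(\theta+\frac{\pi p}q\Big).$$

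Here $\bar V_q=2\sum_{q\mid m}\Delta R_me^{im\theta}$, and $n+pl/q$ is constant on the chain. The error in the entries is $K^{o(1)}(k\epsilon^{3/2}+\epsilon+1/k)$.

This is the pendulum of PNZ. Their condition $k\epsilon^{3/2}\ll1$ appears as the condition for truncating (1) at this order.

## III. No level is missing

Lemma 4 produces levels, but it does not exclude others. We now show that an extra level could be followed back to the circle, where there is none.

### A. Local spaces

Let $\omega=K^{-N'}$, with $N'$ large compared with $N$ and with the exponents hidden in $\lesssim$. Choose $M$ so that $\delta\le\omega^2$.

Let the deformation $t$ run over $[0,\epsilon]$. Pull $\Omega_t$ back to the disk by a smooth family of diffeomorphisms, including the Jacobian factor that makes the pull-back unitary. Then $-\nabla^2$ becomes a self-adjoint operator $H_t$ with fixed domain, and

$$\|(H_t-H_{t'})v\|\le C_0|t-t'|\,\|H_tv\|,\tag{14}$$

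where $C_0$ is independent of $K$. The map $\mathcal E(t,k)$ into $L^2$ has norm and Lipschitz constant $\lesssim1$.

At a given $(t,k)$, solve the linearized problem

$$(\mathcal M+s_b\,\partial_k\mathcal M)\zeta_b=0,$$

with the $\zeta_b$ orthonormal for the positive form $\partial_k\mathcal M$. For $|s|\le\omega$, (11) places $\mathcal M(k+s)$ between $\mathcal M+(s\pm K^C\omega^2)\partial_k\mathcal M$. By the min-max principle, the numbers $k+s_b$ in this window match the zeros of $\det\mathcal M$ to $\tilde O(\omega^2)$, with multiplicity.

For $|s_b|\le\omega$, put $v_b=\mathcal E(t,k+s_b)\zeta_b$. By (12),

$$(H_t-(k+s_b)^2)v_b=\tilde O(\omega^2),\qquad v_b=\mathcal E(t,k)\zeta_b+\tilde O(\omega).$$

By (13), the Gram matrix of the $v_b$ has an inverse of norm $\lesssim1$.

Let $\mathcal V(t,k)$ be their span, and $\Pi(t,k)$ the orthogonal projector on it. Then

$$H_t=H'\oplus H''+\tilde O(\omega^2),\tag{15}$$

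where $H'$ and $H''$ are the compressions to $\mathcal V$ and $\mathcal V^\perp$. In the basis $v_b$, the matrix of $H'$ is $\operatorname{diag}(k+s_b)^2+\tilde O(\omega^2)$. By Gershgorin's theorem its eigenvalues match the $(k+s_b)^2$ to $\tilde O(\omega^2)$, with multiplicity.

### B. Following an extra level

Put $\tau=\omega^{3/2}$.

**Lemma 5.** *For $3K/4\le k\le3K$, the operator $H''(t,k)$ has no eigenvalue $k'^2$ with $|k'-k|\le\tau$.*

*Proof.* Suppose that it has one, with unit eigenvector $\varphi\perp\mathcal V(t,k)$. By (15), $(H_t-k'^2)\varphi=\tilde O(\omega^2)$.

Take a step $\tau'=\tau/K^2$, and put $t'=\max(t-\tau',0)$. Since $\omega^2$ is much smaller than $\tau'$, (14) gives

$$\|(H_{t'}-k'^2)\varphi\|\le C_1K^2\tau',\tag{16}$$

with $C_1$ independent of $K$.

We claim that $\varphi$ is almost orthogonal to $\mathcal V(t',k')$. Denote the data at $(t',k')$ by primes.

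- If $|s_b'|\ge\omega^{5/4}$, then $\varphi$ and $v_b'$ are approximate eigenvectors of $H_{t'}$ with separated eigenvalues. Hence $|\langle\varphi,v_b'\rangle|\lesssim\tau/\omega^{5/4}=\omega^{1/4}$.
- If $|s_b'|<\omega^{5/4}$, then $\|\mathcal M(t,k)\zeta_b'\|\lesssim\omega^{5/4}$. The components of $\zeta_b'$ along the $\zeta_i$ with $|s_i|>\omega$ are therefore $\tilde O(\omega^{1/4})$. So $v_b'$ is within $\tilde O(\omega^{1/4})$ of $\mathcal V(t,k)$, and again $|\langle\varphi,v_b'\rangle|\lesssim\omega^{1/4}$.

The bound on the Gram matrix now gives $\|\Pi(t',k')\varphi\|\lesssim\omega^{1/4}$, which proves the claim.

The projection of $\varphi$ on $\mathcal V(t',k')^\perp$ thus has norm at least $1/2$. By (15) and (16), $H''(t',k')$ has an eigenvalue $k''^2$ with

$$|k''-k'|\le C_2K\tau'\le\tau,$$

where $C_2$ is independent of $K$.

This is the original situation with $(t,k)$ replaced by $(t',k')$. We repeat the step until $t=0$. The wavenumber drifts in total by at most $\tau+C_2K(\epsilon+\tau')=o(K)$, so it stays in the range of the construction.

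At $t=0$ the matrix $\mathcal M$ is diagonal and $\mathcal U=1$. Every normalized eigenfunction of the disk with wavenumber within $\omega/2$ of $k$ is then within $\tilde O(\omega)$ of $\mathcal V(0,k)$. So the projection of $\varphi$ on these eigenfunctions is $\tilde O(\omega)$. Its projection on all the others is also $\tilde O(\omega)$, because $(H_0-k'^2)\varphi=\tilde O(\omega^2)$. This contradicts $\|\varphi\|=1$. ∎

### C. Counting

Let $N_t(k)$ be the number of levels below $k$. Let $\mathcal N_t(k)$ be the number of positive eigenvalues of $\mathcal M(t,k)$.

Call $k\in[3K/4,3K]$ *clear* if its distance from every zero of $\det\mathcal M(t,\cdot)$ exceeds $\omega^{7/4}$. The number of zeros is at most the size of $\mathcal M$, which is $O(K^2)$. So every interval of length $\omega^{13/8}$ in this range contains a clear point.

By Lemma 5 and (15), the levels within $\tau/2$ of any $k$ match the zeros of $\det\mathcal M$ to $\tilde O(\omega^2)$, with multiplicity. Hence a clear point is not a level, and $N_t$ and $\mathcal N_t$ increase by the same amount between nearby clear points. It follows that $N_t-\mathcal N_t$ takes a single value on all clear points.

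A clear point stays clear when $t$ changes slightly, and neither count changes there. The common value is therefore independent of $t$. At $t=0$ both functions count Bessel zeros, so the value is $0$.

Now enclose $k_a$ between clear points $k_-<k_a<k_+$ with $k_+-k_-\le3\omega^{13/8}$. Then $\mathcal N_\epsilon(k_-)<a\le\mathcal N_\epsilon(k_+)$. By (11), the $a$-th largest eigenvalue of $\mathcal M$ increases strictly, and it changes sign between $k_-$ and $k_+$. This proves (i).

Finally, let $\Psi$ be a normalized eigenfunction with $k=k_a$. By (15) and Lemma 5,

$$\|(1-\Pi)\Psi\|\lesssim\omega^2/\tau=\omega^{1/2}.$$

Also $\Pi\Psi=\mathcal E\xi+\tilde O(\omega)$, where $\xi$ is a combination of the $\zeta_b$ with $|s_b|\le\omega$. This vector satisfies $\|\xi\|\lesssim1$ and $\|\mathcal M\xi\|\lesssim\omega\|\xi\|$. Equation (12) now gives (ii) when $N'$ is large enough. The theorem is proved. ∎

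## IV. Summary

For $k$ up to any power of $1/\epsilon$, the whole high-energy spectrum of a smooth, nearly circular billiard reduces to scalar conditions and one-dimensional chains. The error is below any power of the mean level spacing, and every level receives its correct label.

The passage from a resonance to its nonresonant surroundings needs no separate matching. The cutoffs in (10) make the transition. Different admissible cutoffs give the same levels to the stated accuracy, since each choice reproduces the true spectrum.

## V. Future work

For analytic $\Delta R$ we expect the construction to extend to $k$ exponentially large in a power of $1/\epsilon$. Proving this would require control of the constants as $M$ grows. For the stadium the number of relevant harmonics is a power of $k$, and the class $\mathcal B$ is too small. In higher dimensions the argument of Sec. III would apply once (11)–(13) were available, but the chains would have several degrees of freedom.

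## Appendix: Bessel functions

The classical identities used here can be found in [16].

### A1. Recurrences

The relation $C_{l\pm1}=e^{-y}(x\mp iD)C_l$ and the three-term recurrence give (4). Both $A_m$ and $\Lambda_m$ solve

$$X_{m+1}+X_{m-1}=2(x+mh)e^{-y}X_m,$$

with $A_0=1$, $A_1=xe^{-y}$, $\Lambda_0=0$ and $\Lambda_1=1$. At $h=0$ they are the Chebyshev polynomials of the first and second kind in $xe^{-y}$.

The Wronskian is $H_l^-DH_l^+-H_l^+DH_l^-=4h/\pi$. Together with (4), it shows that $\Lambda_m$ is proportional to $H^+_{l+m}H_l^--H^-_{l+m}H_l^+$, with a factor independent of $l$ and $m$. This gives the antisymmetry used in (5).

Let $|m|\le Q'$, where $Q'=K^{o(1)}$. Allow complex values with

$$\operatorname{dist}(x,[-1,1])\le Q'^{-2},\qquad|y|\le Q'^{-2},\qquad|h|\le Q'^{-3}.$$

The coefficient in the recurrence is then $2\cos\gamma_0+O(Q'^{-2})$ for some real $\gamma_0$. Since $|U_{m-1}(\cos\gamma_0)|\le Q'$, variation of constants gives

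$$|X_m|\le CQ'+\frac C{Q'}\sum_{|i|<|m|}|X_i|.$$

Hence $|X_m|\le C'Q'$. Cauchy's estimates show that $A_m$ and $\Lambda_m$ are tame for $|x|\le1+Q'^{-2}/2$ and $|y|\le Q'^{-2}/2$.

For $m\ne0$ and $||x|-1|\le Q'^{-2}/2$ we have $|U_{m-1}(x)|\ge3/4$. So $|\Lambda_m|\ge1/2$ there, at $y=0$ and for large $K$.

### A2. Modulus and phase

Nicholson's integral gives

$$\mu_l=\frac2\pi\int_0^\infty\mathrm K_0(2e^ys)\cosh(2x\tau)\,d\tau,\qquad s=\frac{\sinh h\tau}h\ge\tau,$$

where $\mathrm K_0$ is Macdonald's function. Let $|x|\le1-\eta$ and $|y|\le\eta/10$, for any small $\eta$ with $1/\eta=K^{o(1)}$.

Since $|\partial_h^is|\le C_i\tau^is$, each derivative of the integrand in $(x,h,y)$ is bounded by $C(1+|\log s|)(1+s)^Ce^{-\eta s}$. Its integral is bounded by a power of $1/\eta$. Thus $\mu_l$ is tame, down to $h=0$, where

$$\mu_l=\tfrac12(e^{2y}-x^2)^{-1/2}.$$

It follows that the functions

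$$\frac1{\mu_l},\qquad\lambda_l^\pm=\frac{D\mu_l\pm1}{2\mu_l},\qquad\frac{H^+_{l+m}}{H^+_l}=A_m-ie^{-y}\Lambda_m\lambda_l^+$$

are tame, the last for $|m|\le Q'$ and $|y|$ also below $Q'^{-2}/2$. Moreover $|\lambda_l^\pm|\le2$, so $H_l^\pm$ and $DH_l^\pm$ are bounded on the rectangle of Sec. II B.

The real part of $\lambda_l^+$ gives $\partial_y\vartheta_l=k/(2\mu_l)$. The difference $\vartheta_{l+1}(k)-\vartheta_l(k)$ is the argument in $(-\pi,0)$ of $x-i\lambda_l^+$ at $y=0$. It is tame and equals $-\gamma$ at $h=0$. Finally,

$$\phi_m=\vartheta_{l+m}(k)-\vartheta_l(k)+k\,[\Phi(x+mh)-\Phi(x)],\qquad\Phi=\int_0^\rho\frac{dy}{2\mu}.$$

This gives the properties of $\phi_m$ used in Sec. II F.

### A3. Uniform bounds

By Nicholson's integral, $|H_l^+(z)|$ decreases with $z$. Also $|H_l^+(|l|)|=O(|l|^{-1/3})$. Hence $H_l^+$ is bounded for $z\ge\max(|l|,1)$, uniformly in $l$, and by the recurrence so is its derivative.

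In this range $z|H_l^+|^2\ge c$, and $\vartheta_l'=2/(\pi z|H_l^+|^2)$. Therefore

$$c/z\le\vartheta_l'\le C,\qquad|\vartheta_l''|\le Cz^{1/2}.$$

We also use $\vartheta_{-l}=\vartheta_l+\pi l$ and $\vartheta_{|l|}(z)\le z$. For $l\ne0$ we have $-\pi/2<\vartheta_{|l|}(|l|)<0$, because the first zeros of both Bessel functions of order $|l|$ exceed $|l|$.
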